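\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\numberwithin{equation}{section}

\title{The Morse Index of Ginzburg--Landau Vortices of Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $n\ge2$, the symmetric vortex of degree $n$ is a saddle point of the Ginzburg--Landau energy in the plane. Its Morse index has been computed for $n\le 8$, and del Pino, Liu, Musso, Wei and Yang have conjectured that it never exceeds $n(n-1)$. We determine how the index grows: it equals
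\[
\Big(1-\tfrac{\sqrt3}{2}+\log\big(1+\tfrac{\sqrt3}{2}\big)\Big)n^2+o(n),
\]
where the constant is $0.75778\ldots$. In particular, the conjecture holds, with strict inequality, for all but finitely many degrees. We also find the exact index of all but $o(n)$ of the Fourier modes, and show that these modes are nondegenerate. The proof counts the negative directions in each mode as the Maslov index of a Hamiltonian pencil with two singular endpoints, with rotation measured against an explicit reference problem. As an application, we show that the lower bound $2(n-1)$ for the index of magnetic vortices is not sharp.
\end{abstract}

\section{Introduction}\label{introduction}

In this paper we use oscillation theory to count the unstable directions of the vortex solutions of the Ginzburg--Landau equation
\begin{equation}\label{GL}
\Delta V+(1-|V|^2)V=0,\qquad V:\R^2\to\C .
\end{equation}
For each integer $n\ge1$, equation \eqref{GL} has a solution $V_n=f(r)e^{in\theta}$ with $f(0)=0$ and $f(\infty)=1$. The second variation of the energy at $V_n$ is
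\begin{equation}\label{hessian}
\mathcal B_n(\phi)=\int_{\R^2}|\nabla\phi|^2-(1-|V_n|^2)|\phi|^2+2\big(\re\overline{V_n}\phi\big)^2\,dx .
\end{equation}
The {\it Morse index} $\ind(V_n)$ is the largest dimension of a real subspace of $C_c^\infty(\R^2,\C)$ on which $\mathcal B_n$ is negative definite.

It has been known since the 1990s that $\ind(V_1)=0$ and that $\ind(V_n)>0$ for $n\ge2$; see Mironescu \cite{Mironescu} and Ovchinnikov and Sigal \cite{OS}, and also \cite{dPFK}. Exact values for $n\ge 2$ are recent. Del Pino, Liu, Musso, Wei and Yang \cite{dPLMWY} proved that $\ind(V_2)=2$, that $\ind(V_3)=6$, and that both vortices are nondegenerate. They conjectured (after their Theorem 1.2) that
\begin{equation}\label{conjecture}
\ind(V_n)\le n(n-1)\qquad\text{for every } n .
\end{equation}
Rens \cite{Rens} has since computed the indices for $4\le n\le8$ with computer assistance. These works treat individual degrees. To our knowledge, \eqref{conjecture} has not been proved for any infinite set of degrees, and the asymptotic size of $\ind(V_n)$ has not been determined.

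We have three goals:

\medskip\noindent
1. To count the negative directions of $\mathcal B_n$ in each Fourier mode, with errors that are controlled uniformly in the mode and in the degree;

\medskip\noindent
2. To sum these counts, and so obtain the asymptotics of $\ind(V_n)$ up to an error $o(n)$;

\medskip\noindent
3. To apply the result to \eqref{conjecture}, and to a question about magnetic vortices raised in \cite{Magnetic}.

\medskip
We emphasize that we prove \eqref{conjecture} only for $n\ge n_0$, with a threshold $n_0$ that we have not computed. The finitely many degrees $9\le n<n_0$ are not settled here.

Our count resembles that of Howard and Sukhtayev \cite{HS}, who extend the renormalized oscillation theory of Gesztesy, Simon and Teschl \cite{GST} to singular Hamiltonian pencils. In that framework each singular endpoint selects a Lagrangian subspace of solutions. The eigenvalues are counted by the Maslov index of these two subspaces, which may be computed at any convenient matching point. Each Fourier mode of $\mathcal B_n$ is a problem of this kind in $\C^4$, singular at $r=0$ and at $r=\infty$. We bound it above and below by scalar pencils, and match at the edge $r=n$ of the vortex core. The profile $f$ is not explicit, and near $r=n$ it has a boundary layer. We never resolve this layer. Instead we estimate the rotation that it adds to an explicit reference problem, in the spirit of the relative oscillation theory of \cite{KT}. The scalar oscillation results that we need are classical, and are proved or recalled below.

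Several other ingredients have earlier sources. Boundary layers of the type just mentioned are studied in detail in \cite{KS}. A formal WKB analysis of the core modes of a multiply quantized vortex, for the dynamical problem, appears in \cite{PGEBW}. The passage from a quantization rule in each mode to a two-term counting law goes back to work on the Laplacian in a disk \cite{KF,CdV}.

{\it Plan of the paper}. The results are stated in Section \ref{statements-section}. Section \ref{comparison-section} introduces the reference problem and the two scalar bounds, and Section \ref{maslov-section} develops the Maslov index computations. The main theorems are proved in Section \ref{proofs-section} and applied in Section \ref{applications-section}. The appendix contains the estimates on the profile and the evaluation of the constant.

{\it Notational conventions}. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the degree $n$ and the mode number $m$, and $A\asymp B$ if $A\lesssim B\lesssim A$. We set $x_+=\max\{x,0\}$, and
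\[
t=\log(r/n),\qquad \mu=m/n,\qquad j=|n-m| .
\]
A subscript $t$ denotes differentiation. In Sections \ref{comparison-section} and \ref{proofs-section}, $n$ is assumed sufficiently large.

\section{Statements of the Main Results}\label{statements-section}

We use the following facts from \cite{CEQ,HH}. The profile equation has exactly one positive solution $f$ with $f(0)=0$ and $f(\infty)=1$, and this solution is increasing. If we set $P=r^2f^2$, the profile equation reads
\begin{equation}\label{profile}
f_{tt}=(n^2-r^2+P)f .
\end{equation}
It follows that, for compactly supported $a\in H^1(\R)$,
\begin{equation}\label{picone}
\int_\R |a_t|^2+(n^2-r^2+P)|a|^2\,dt=\int_\R f^2|(a/f)_t|^2\,dt\ge0 .
\end{equation}

Since a point has zero capacity in $\R^2$, we may compute $\ind(V_n)$ with functions supported away from the origin. We expand $\phi=e^{in\theta}\sum_{m\in\mathbb Z}\phi_m(r)e^{im\theta}$, and for $m\ge1$ we put $v_m=(\phi_m,\overline{\phi_{-m}})$. Then $\mathcal B_n(\phi)/2\pi$ is the sum of a term in $\phi_0$, which is non-negative by \eqref{picone}, and of the terms $q_m(v_m)$, where
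\begin{equation}\label{qm}
\begin{gathered}
q_m(v)=\int_\R|v_t|^2+(Mv,v)\,dt,\\
M=(n^2+m^2-r^2+P)I+\begin{pmatrix}P+2nm&P\\ P&P-2nm\end{pmatrix}.
\end{gathered}
\end{equation}
Let $\kappa_m=\kappa_m(n)$ be the Morse index of the Hermitian form $q_m$ on compactly supported functions in $H^1(\R,\C^2)$. By \eqref{picone}, $q_m\ge0$ for $m\ge2n$. Each complex dimension counts twice in $\ind(V_n)$, so
\begin{equation}\label{sum-of-modes}
\ind(V_n)=2\sum_{m=1}^{2n-1}\kappa_m .
\end{equation}

The counts will be expressed through the function
\begin{equation}\label{Phi}
\Phi(\mu)=\frac1{2\pi}\int_0^{\sqrt{\mu(2-\mu)}}\log\frac{1+2\mu^2/Z-Z/2}{\xi^2+(1-\mu)^2}\,d\xi,\qquad Z=\xi^2+\mu^2,
\end{equation}
defined for $0<\mu<2$ and extended by $\Phi(0)=\Phi(2)=0$.

\begin{theorem}\label{mode-theorem}
(i) There is a constant $C$ such that, for all sufficiently large $n$ and all $1\le m\le2n-1$,
\[
\big|\kappa_m-n\Phi(m/n)\big|\le C\Big(1+\min\Big\{n^{1/3},\frac n{m^2}\Big\}\Big).
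\]
(ii) Let $\mathcal I$ be a compact subset of $(0,1)\cup(1,2)$, and let $\eta>0$. The following holds for all sufficiently large $n$. If $m/n\in\mathcal I$ and $\dist\big(n\Phi(m/n)+\frac12,\mathbb Z\big)\ge\eta$, then
\[
\kappa_m=\Big\lfloor n\Phi(m/n)+\frac12\Big\rfloor ,
\]
and the equation $v_{tt}=Mv$ has no nontrivial bounded solution.
\end{theorem}

\begin{theorem}\label{index-theorem}
As $n\to\infty$,
\[
\ind(V_n)=\Gamma n^2+o(n),\qquad \Gamma=1-\frac{\sqrt3}2+\log\Big(1+\frac{\sqrt3}2\Big)=0.75778\ldots
\]
\end{theorem}

\begin{remark}
The proof of Theorem \ref{index-theorem} shows that the numbers $n\Phi(m/n)$ are equidistributed modulo $1$. Hence the conclusions of Theorem \ref{mode-theorem}(ii) hold for all but $o(n)$ of the modes $1\le m\le 2n-1$.
\end{remark}

\begin{remark}
The core $r<n$, where $f$ is small, contributes $\frac12$ to $\Gamma$. The remaining $0.25778\ldots$ comes from the annulus $n<r<\sqrt3\,n$. In the language of superfluids, this is the region where the flow around the vortex is supersonic.
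\end{remark}

\section{The Reference Problem and Two Scalar Bounds}\label{comparison-section}

The reference problem is obtained by replacing $P$ with its Thomas--Fermi approximation $P_0=(r^2-n^2)_+$. The next lemma is proved in Appendix \ref{profile-appendix}.

\begin{lemma}\label{profile-lemma}
There is a constant $C_0\ge1$ such that, for all $t\in\R$,
\[
|P-P_0|\le E(t):=C_0\big(1+\min\{n^{4/3},t^{-2}\}\big).
\]
\end{lemma}

Let $M_0$ be the matrix in \eqref{qm} with $P$ replaced by $P_0$. The derivative of $M$ with respect to $P$ has eigenvalues $1$ and $3$, and $P\ge P_0$ for $t\le0$. Therefore
\begin{equation}\label{matrix-bounds}
M_0-3E\,\mathbf 1_{t>0}\,I\le M\le M_0+3E\,I .
\end{equation}
The eigenvalues of $M_0$ are
\[
(n^2-r^2)_++m^2+P_0\pm\sqrt{P_0^2+4n^2m^2}.
\]
The larger one is at least $2nm$. We denote the smaller one by $Q$, and we set $k=\sqrt{(-Q)_+}$. For $t\le0$ we have
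\begin{equation}\label{Q-core}
Q=j^2-r^2 .
\end{equation}
For $t\ge0$ we have $Q=m^2-K$, where $K=\sqrt{P_0^2+4n^2m^2}-P_0$ lies in $(0,2nm]$. Solving for $P_0$ and differentiating, we find that for $t>0$,
\begin{equation}\label{Q-outside}
P_0=\frac{2n^2m^2}{K}-\frac K2,\qquad
Q_t=\frac{4r^2K^2}{4n^2m^2+K^2}\in\Big[\frac{r^2K^2}{2n^2m^2},\frac{r^2K^2}{n^2m^2}\Big].
\end{equation}
So $Q$ decreases for $t<0$ and increases to $m^2$ for $t>0$. The maximum of $k$ is $k(0)=\sqrt{m(2n-m)}$, and $k>0$ implies $r^2<3n^2$.

By \eqref{Q-core} and \eqref{Q-outside}, the two points at which $k=n\xi$ are given by $e^{2t}=\xi^2+(1-\mu)^2$ and $e^{2t}=1+2\mu^2/Z-Z/2$. Integrating the distance between these points with respect to $k$, we obtain
\begin{equation}\label{action}
\int_\R k\,dt=\pi n\,\Phi(\mu).
\end{equation}
The following properties of $\Phi$ are verified in Appendix \ref{Phi-appendix}.

\begin{lemma}\label{Phi-lemma}
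The function $\Phi$ is Lipschitz on $[0,2]$, and it is positive and real analytic on $(0,1)$ and on $(1,2)$. Moreover,
\[
\Phi(\mu)\lesssim(2-\mu)^{3/2},\qquad \lim_{\mu\to0^+}\frac{\Phi(\mu)}\mu=\frac{\sqrt3-1}2,\qquad 2\int_0^2\Phi\,d\mu=\Gamma .
\]
\end{lemma}

The unit eigenvectors of $M_0$ for the smaller and the larger eigenvalue are $e_-=(-\sin\vartheta,\cos\vartheta)$ and $e_+=(\cos\vartheta,\sin\vartheta)$, where $\tan2\vartheta=P_0/(2nm)$ and $0\le\vartheta<\pi/4$. The angle $\vartheta$ vanishes for $t\le0$. For $t>0$, with $p=e^{2t}-1$, we compute
\begin{equation}\label{rotation}
\vartheta_t=\frac{2\mu(1+p)}{p^2+4\mu^2}\le\frac3{2\mu},
\qquad\text{and}\qquad
\vartheta_t\lesssim\frac\mu{(t+\mu)^2}\quad\text{for }t\le1 .
\end{equation}

For a real potential $W$ and an interval $J$, let $N(W;J)$ denote the Morse index of $\int_J|\psi_t|^2+W|\psi|^2\,dt$ on $H^1$ functions with compact support in the interior of $J$. We write $N(W)=N(W;\R)$. From now on we fix $L=\max\{16,7C_0\}$.

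\begin{lemma}\label{squeeze-lemma}
Let $Ln^{1/3}\le m<2n$. Set $\varepsilon=9n/(4m^3)$, so that $\varepsilon\le1$, and define
\[
Q^\sharp=Q+3E+\vartheta_t^2,\qquad Q^\flat=(1+\varepsilon)\big(Q-3E\,\mathbf 1_{t>0}\big).
\]
Then $N(Q^\sharp)\le\kappa_m\le N(Q^\flat)$. In addition, the Morse index of $q_m(v)-\int|v|^2dt$ is at most $N(Q^\flat-2)$.
\end{lemma}

\begin{proof}
If $v=\psi e_-+\chi e_+$, then
\[
|v_t|^2=|\psi_t+\vartheta_t\chi|^2+|\chi_t-\vartheta_t\psi|^2 .
\]
Taking $\chi=0$ and using \eqref{matrix-bounds}, we see that $\kappa_m\ge N(Q^\sharp)$.

For the upper bounds, we drop the second square and use
\[
|\psi_t+\vartheta_t\chi|^2\ge\frac{|\psi_t|^2}{1+\varepsilon}-\frac{\vartheta_t^2}{\varepsilon}|\chi|^2\ge\frac{|\psi_t|^2}{1+\varepsilon}-nm|\chi|^2 ,
\]
where the last step follows from \eqref{rotation}. By the choice of $L$ we have $3E+1\le nm$. The total coefficient of $|\chi|^2$ is therefore at least $2nm-3E-nm\ge1$, and
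\[
q_m(v)\ge\frac1{1+\varepsilon}\int_\R|\psi_t|^2+Q^\flat|\psi|^2\,dt+\int_\R|\chi|^2\,dt .
\]
Both upper bounds follow from this inequality.
\end{proof}

\section{The Maslov Index}\label{maslov-section}

We will use two elementary facts without further comment. First, if $J$ is cut into subintervals $J_i$ at $d$ points, then
\[
\sum_iN(W;J_i)\le N(W;J)\le\sum_iN(W;J_i)+d .
\]
Second, if $J$ is bounded and $W\ge-\Lambda^2$ on $J$, then $N(W;J)\le\Lambda|J|/\pi$.

Suppose that $W$ is bounded, piecewise continuous, and bounded below by a positive constant outside a compact set. We write $y_{tt}=(W-\lambda)y$ as the Hamiltonian pencil
\[
\begin{pmatrix}0&-1\\1&0\end{pmatrix}\begin{pmatrix}y\\y_t\end{pmatrix}_t=\begin{pmatrix}\lambda-W&0\\0&1\end{pmatrix}\begin{pmatrix}y\\y_t\end{pmatrix},\qquad t\in\R,\quad\lambda\le0 .
\]
Let $y_-$ and $y_+$ be the real solutions that are square integrable and positive near $-\infty$ and near $+\infty$ respectively. In the terminology of \cite{HS}, they lie left and right. Given a scale $k>0$, we describe the Lagrangian lines that they span by the angles
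\[
\omega_-=\arg\big(k^{-1}\partial_ty_-+iy_-\big),\qquad\omega_+=\arg\big(-k^{-1}\partial_ty_++iy_+\big).
\]
These are taken continuous in $t$, with values in $(0,\pi)$ near the respective endpoints. The next lemma is the scalar case of the count by a Maslov index at a fixed matching point, as used in \cite{HS}.

\begin{lemma}\label{shelf-lemma}
$N(W)$ is the number of positive integers $l$ such that $l\pi<\omega_-+\omega_+$, where both angles are evaluated at $t=0$, $\lambda=0$.
\end{lemma}

\begin{proof}
The spectrum of $-\partial_t^2+W$ in $(-\infty,0]$ consists of finitely many simple eigenvalues. A number $\lambda\le0$ is an eigenvalue exactly when the two lines coincide, that is, when $\omega_-+\omega_+\in\pi\mathbb Z$. At $t=0$ we have
\[
\partial_\lambda y_-\,\partial_ty_--y_-\,\partial_\lambda\partial_ty_-=\int_{-\infty}^0y_-^2\,dt>0,
\]
so $\omega_-$ is strictly increasing in $\lambda$. The same is true of $\omega_+$. Thus all crossings have the same direction. For $\lambda<\inf W$, both angles lie in $(0,\pi/2)$. The lemma follows by letting $\lambda$ increase to $0$.
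\end{proof}

We now compare the rotation for a potential $W$ with the action of the reference problem.

\begin{lemma}\label{relative-lemma}
Let $k>0$ be continuous and piecewise $C^2$ on $J=[t_-,t_+]$. Set $w=k_t/k^2$ and
\[
\mathcal A(J)=\sup_J|w|+\Var_Jw+\int_Jw^2k\,dt .
\]
Let $y\not\equiv0$ be a real solution of $y_{tt}=(-k^2+R)y$, and let $\omega=\arg(y_t/k+iy)$. Then
\[
\Big|\omega(t_+)-\omega(t_-)-\int_Jk\,dt\Big|\le\mathcal A(J)+\big(1+\mathcal A(J)\big)\int_J\frac{|R|}k\,dt .
\]
Moreover, $N(-k^2+R;J)$ differs from $(\omega(t_+)-\omega(t_-))/\pi$ by at most $2$.
\end{lemma}

\begin{proof}
We have $\omega_t=k+\frac12wk\sin2\omega-\frac Rk\sin^2\omega$. Hence, wherever $w$ is $C^1$,
\[
\Big(\omega+\frac w4\cos2\omega\Big)_t=k-\frac{w^2k}4\sin^22\omega+\frac{w_t}4\cos2\omega-\frac Rk\Big(1-\frac w2\sin2\omega\Big)\sin^2\omega .
\]
Integration gives the estimate, the jumps of $w$ being included in $\Var_Jw$. The zeros of $y$ are the points where $\omega\in\pi\mathbb Z$, and $\omega$ increases through these values. The last statement then follows from Sturm's oscillation and separation theorems.
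\end{proof}

\section{Proofs of the Main Theorems}\label{proofs-section}

We return to the function $k=\sqrt{(-Q)_+}$ of Section \ref{comparison-section}. For $W=Q^\sharp$ or $W=Q^\flat$, the difference $R=W-Q$ satisfies
\begin{equation}\label{R-bound}
|R|\le\varepsilon k^2+6E+\vartheta_t^2\qquad\text{wherever }k>0 .
\end{equation}

\begin{claim}\label{adiabatic-claim}
Let $J=[t_-,t_+]$, where $t_-<0<t_+$ and $k_\pm:=k(t_\pm)>0$. Then
\[
\mathcal A(J)\lesssim\frac{j^2}{k_-^3}+\frac1{k_-}+\frac{m^2}{k_+^3}+\frac{n^{1/2}}{m^{3/2}} .
\]
\end{claim}

\begin{proof}
On each side of $t=0$ the function $k$ is monotone. By \eqref{Q-core} and \eqref{Q-outside}, $w$ is there a rational function of $k$ of bounded degree. It therefore has a bounded number of intervals of monotonicity, and $\Var_Jw\lesssim\sup_J|w|$. Also, $w^2k\,dt=|w|\,|dk|/k$.

For $t<0$ we have $w=j^2k^{-3}+k^{-1}$. For $t>0$ we have $K=k^2+m^2$, so
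\[
|w|=\frac{Q_t}{2k^3}\lesssim\frac{K^2}{m^2k^3}\lesssim\frac{m^2}{k^3}+\frac k{m^2}.
\]
The claim follows, since $k\le\sqrt{2nm}$.
\end{proof}

\subsection{Proof of Theorem \ref{mode-theorem}(i)}

We divide the modes into three ranges.

\medskip
{\it Intermediate modes: $Ln^{1/3}\le m\le2n-Ln^{1/3}$.} Here $k(0)^2=n^2-j^2\ge16n^{4/3}$, so we can define $t_-<0<t_+$ by
\[
k(t_-)=1+j^{2/3},\qquad k(t_+)=m^{2/3}.
\]
With $J=[t_-,t_+]$, Claim \ref{adiabatic-claim} gives $\mathcal A(J)\lesssim1$. We will show that
\begin{equation}\label{middle}
\int_J\frac{E+\vartheta_t^2}k\,dt\lesssim1
\end{equation}
and that
\begin{equation}\label{ends}
N\big(Q^\flat;(-\infty,t_-)\big)+N\big(Q^\flat;(t_+,\infty)\big)+\int_{\R\setminus J}k\,dt\lesssim1 .
\end{equation}
These two estimates suffice. Indeed, \eqref{action} and Lemma \ref{Phi-lemma} give $\int\varepsilon k\,dt\lesssim\varepsilon m\lesssim n/m^2$. By \eqref{R-bound} and Lemma \ref{relative-lemma}, both $N(Q^\sharp;J)$ and $N(Q^\flat;J)$ are then equal to $n\Phi(\mu)+O(1+n/m^2)$. Using \eqref{ends} and Lemma \ref{squeeze-lemma}, we conclude that
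\begin{equation}\label{intermediate}
|\kappa_m-n\Phi(\mu)|\lesssim1+n/m^2 .
\end{equation}

For \eqref{middle}, note that $\int_\R\min\{n^{4/3},t^{-2}\}\,dt=4n^{2/3}$. We first consider $[t_-,0]$, where $\vartheta_t=0$ and
\[
\int_{t_-}^0\frac{dt}k=\int\frac{dk}{r^2}\le\int_1^\infty\frac{dk}{k^2}=1 .
\]
If $j\ge n/2$, then $k\gtrsim n^{2/3}$ on the whole of $[t_-,0]$. If $j<n/2$, then $k\gtrsim n$ on $[-\frac12,0]$, while $E\lesssim1$ for $t\le-\frac12$. In both cases the contribution of $[t_-,0]$ is $O(1)$.

Next we consider $[0,t_+]\subset[0,1]$. If $m\ge n/2$, then $k\gtrsim n^{2/3}$ and $\vartheta_t\lesssim1$, so the contribution is $O(1)$. Suppose that $m<n/2$. For $0<t\le\frac14$ we have $P_0\le\frac34n^2\le n^2-m^2$, which by \eqref{Q-outside} implies $K\ge2m^2$. Hence $t_+>\frac14$, and on $(0,\frac14]$,
\[
k^2\ge\frac K2=\frac{2n^2m^2}{\sqrt{P_0^2+4n^2m^2}+P_0}\gtrsim\frac{m^2}{t+\mu}.
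\]
Using \eqref{rotation}, we find
\[
\int_0^{1/4}\frac{E+\vartheta_t^2}k\,dt\lesssim\frac1m\big(n^{1/3}+n^{2/3}\mu^{1/2}+\mu^{-1/2}\big)
=\frac{n^{1/3}}m+\Big(\frac{n^{1/3}}m\Big)^{1/2}+\Big(\frac{n^{1/3}}m\Big)^{3/2}\lesssim1 .
\]
On $[\frac14,t_+]$ we have $E+\vartheta_t^2\lesssim1$ and $k\ge1$. This proves \eqref{middle}.

For \eqref{ends}, we begin with $t\le t_-$. If $j\ge1$, then $Q^\flat\ge-2k_-^2$, and $Q^\flat$ is negative only on an interval of length $\frac12\log(1+k_-^2/j^2)\lesssim1/k_-$. So both terms associated with $(-\infty,t_-)$ are $O(1)$. If $j=0$, then $r\le1$, $k=r$ and $Q^\flat\ge-2r^2$. The equation $y_{tt}=-2r^2y$ has the solution $J_0(\sqrt2\,r)$, which is positive for $r\le1$, and we reach the same conclusion.

For $t\ge t_+$ we have $E\lesssim m^{4/3}$. This is clear if $m\ge n/2$, and otherwise it follows from $t_+>\frac14$. Since also $Q\ge-m^{4/3}$ there, we have $Q^\flat\gtrsim-m^{4/3}$, and $Q^\flat$ can be negative only where $|Q|\lesssim m^{4/3}$. For large $n$, this last condition implies $K\ge m^2/2$, and then $Q_t\ge m^2/8$ by \eqref{Q-outside}. It therefore holds only on an interval of length $O(m^{-2/3})$. This proves \eqref{ends}.

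\medskip
{\it High modes: $m>2n-Ln^{1/3}$.} For $m\ge n$ the form $q_m$ increases with $m$. Hence $\kappa_m\le\kappa_{m_1}$, where $m_1=\lfloor2n-Ln^{1/3}\rfloor$. By Lemma \ref{Phi-lemma}, $n\Phi(m/n)\lesssim1$ for all $m\ge m_1$. Together with \eqref{intermediate} for $m_1$, this gives $|\kappa_m-n\Phi(\mu)|\lesssim1$.

\medskip
{\it Low modes: $m<Ln^{1/3}$.} Write $v=(a,b)$ and $D=m^2+2nm$. We discard the non-negative quantity \eqref{picone} from $q_m$, and minimize what remains pointwise in $a$. This gives $\kappa_m\le N(W)$, where
\[
W=n^2-r^2+P-U,\qquad U=\frac{m^2(4n^2-m^2-2P)}{P+D}\le2nm-m^2 .
\]
Let $\tau=2Ln^{-2/3}$. We estimate $W$ on four intervals, using Lemma \ref{profile-lemma}.

For $t\le-\tau$ we have $r\le j$, so $W\ge j^2-r^2\ge0$. For $|t|\le\tau$ we have $W\gtrsim-n^{4/3}$, so this interval contributes $O(1)$. For $t\ge1$ we have $P\ge2n^2$, so $U\le0$, and \eqref{picone} shows that there is no contribution. For $\tau\le t\le1$ we have $P\ge2n^2t-2C_0t^{-2}\ge n^2t$, and so
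\[
W\ge-2C_0t^{-2}-4m^2/t .
\]
Each dyadic interval $[T,2T]$ in this range contributes $O(1+m\sqrt T)$. Summing, we obtain $\kappa_m\lesssim m+\log n\lesssim n^{1/3}$.

Since also $n\Phi(\mu)\lesssim m\lesssim n^{1/3}$, and $n/m^2\gtrsim n^{1/3}$ in this range, the proof is complete. \hfill$\square$

\subsection{Proof of Theorem \ref{mode-theorem}(ii)}

In this subsection constants may depend on $\mathcal I$, and all limits are uniform for $\mu\in\mathcal I$. We have $m\asymp j\asymp n$, $\varepsilon\lesssim n^{-2}$ and $\vartheta_t\lesssim1$. Let $W$ be any one of $Q^\sharp$, $Q^\flat$ and $Q^\flat-2$. Then Lemma \ref{shelf-lemma} applies to $W$, and we will compute the two angles at $\lambda=0$, with scale $k(t)$.

The zeros $t_l<0<t_r$ of $Q$ stay bounded, and bounded away from $0$. The numbers $\alpha_l=|Q_t(t_l)|^{1/3}$ and $\alpha_r=Q_t(t_r)^{1/3}$ are comparable to $n^{2/3}$. We fix a large constant $A$, and now define $t_-<0<t_+$ by $k(t_-)=A\alpha_l$ and $k(t_+)=A\alpha_r$.

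\medskip
{\it The turning points.} Set $s=\alpha_l(t-t_l)$. Near $t_l$ we have $E\lesssim1$, so $\alpha_l^{-2}W\to-s$ locally uniformly in $s$ as $n\to\infty$. Moreover $W>0$ for all $s\le-1$. Thus, for any $S\ge1$, the solution $y_-$ is positive and increasing up to $s=-S$.

Consider a solution of $y_{ss}=-sy$ with $y>0$ and $y_s\ge0$ at $s=-S$. As $S\to\infty$, it converges after normalization to $\Ai(-s)$, locally in $C^1$ and uniformly in the data at $-S$. Letting first $n\to\infty$ and then $S\to\infty$, we see that a multiple of $y_-$ converges to $\Ai(-s)$, locally in $C^1$ in the variable $s$. The angle of $\Ai(-s)$ with scale $\sqrt s$ is $\frac23s^{3/2}+\frac\pi4+O(s^{-3/2})$ as $s\to\infty$ \cite[Chapter 11]{Olver}. The point $t_-$ corresponds to $s=A^2+o(1)$. Consequently
\[
\omega_-(t_-)=\int_{t_l}^{t_-}k\,dt+\frac\pi4+O(A^{-3})+o(1).
\]
The same argument at $t_r$ gives
\[
\omega_+(t_+)=\int_{t_+}^{t_r}k\,dt+\frac\pi4+O(A^{-3})+o(1).
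\]

\medskip
{\it The passage to the matching point.} On $J=[t_-,t_+]$, Claim \ref{adiabatic-claim} gives $\mathcal A(J)\lesssim A^{-3}+n^{-2/3}$. There is a $\delta>0$ such that $k\gtrsim n$ for $|t|\le\delta$. On the rest of $J$ we have $|W-Q|\lesssim1$ and $k\gtrsim n^{2/3}$. Hence
\[
\int_J\frac{|W-Q|}k\,dt\lesssim n^{-1/3}.
\]
We apply Lemma \ref{relative-lemma} to $y_-$ on $[t_-,0]$ and, after reversing $t$, to $y_+$ on $[0,t_+]$. Since $A$ is arbitrary, \eqref{action} yields
\[
\frac1\pi\big(\omega_-(0)+\omega_+(0)\big)=n\Phi(\mu)+\frac12+o(1).
\]
If $\dist(n\Phi(\mu)+\frac12,\mathbb Z)\ge\eta$ and $n$ is large, Lemma \ref{shelf-lemma} now gives $N(W)=\lfloor n\Phi(\mu)+\frac12\rfloor$ for all three choices of $W$. By Lemma \ref{squeeze-lemma}, this number equals $\kappa_m$, and the form $q_m(v)-\int|v|^2dt$ has Morse index at most $\kappa_m$.

\medskip
{\it Nondegeneracy.} Suppose that $v$ is a nontrivial bounded solution of $v_{tt}=Mv$. Let $X$ be a space of compactly supported functions, of dimension $\kappa_m$, on which $q_m$ is negative definite. Choose a real cutoff $\zeta\in C_c^\infty(\R)$ equal to $1$ near $0$, and put $\zeta_T(t)=\zeta(t/T)$. For large $T$, and for all $u\in X$ and $c\in\C$, integration by parts gives
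\[
q_m(u+c\,\zeta_Tv)=q_m(u)+|c|^2\int_\R|\partial_t\zeta_T|^2|v|^2\,dt=q_m(u)+|c|^2O(1/T).
\]
On the other hand, $v$ does not vanish identically outside the supports of the elements of $X$. Hence $\int|u+c\,\zeta_Tv|^2dt\ge c_0|c|^2$, with $c_0>0$ independent of $T$ and $u$. For large $T$, the form $q_m-\int|\cdot|^2dt$ is therefore negative definite on a space of dimension $\kappa_m+1$. This is a contradiction. \hfill$\square$

\subsection{Proof of Theorem \ref{index-theorem}}

\begin{claim}\label{equidistribution-claim}
The numbers $n\Phi(m/n)$, $1\le m\le2n-1$, become equidistributed modulo $1$ as $n\to\infty$.
\end{claim}

\begin{proof}
By Weyl's criterion, it suffices to fix an integer $l\ne0$ and show that the sum of $e^{2\pi iln\Phi(m/n)}$ is $o(n)$ on each of the ranges $m/n\in(0,1)$ and $m/n\in(1,2)$. Recall that $\Phi$ is analytic on both intervals.

Suppose that $\Phi''$ does not vanish identically on the interval in question. Up to a set of arbitrarily small measure, the interval is then a finite union of compact intervals on which $\Phi''\ne0$. On each of these, the function $x\mapsto ln\Phi(x/n)$ has second derivative comparable to $1/n$ in absolute value. Van der Corput's second derivative test \cite[Theorem 2.2]{GK} states that a sum over an interval of length $X$, with second derivative comparable to $\Lambda$, is $O(X\Lambda^{1/2}+\Lambda^{-1/2})$. In our case this is $O(n^{1/2})$.

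It remains to consider the case in which $\Phi$ is affine. By Lemma \ref{Phi-lemma}, this cannot happen on $(1,2)$. On $(0,1)$ it would force $n\Phi(m/n)=\frac{\sqrt3-1}2m$. Since this slope is irrational, the sum would be a bounded geometric sum.
\end{proof}

Set $x_m=n\Phi(m/n)+\frac12$, and fix a small $\eta>0$. Call $m$ {\it good} if $\dist(m/n,\{0,1,2\})\ge\eta$ and $\dist(x_m,\mathbb Z)\ge\eta$. For large $n$, Theorem \ref{mode-theorem}(ii) gives $\kappa_m=\lfloor x_m\rfloor$ for every good $m$, and Claim \ref{equidistribution-claim} shows that only $O(\eta n)$ modes are not good. By Theorem \ref{mode-theorem}(i),
\[
\sum_{m=1}^{2n-1}\big|\kappa_m-\lfloor x_m\rfloor\big|\lesssim\eta n+\sum_{m\ge1}\min\Big\{n^{1/3},\frac n{m^2}\Big\}\lesssim\eta n+n^{2/3}.
\]
Since $\eta$ is arbitrary, the left-hand side is $o(n)$.

Next, write $\{x\}$ for the fractional part of $x$, so that $\lfloor x_m\rfloor=n\Phi(m/n)+\frac12-\{x_m\}$. By Claim \ref{equidistribution-claim}, $\sum_m(\frac12-\{x_m\})=o(n)$. Finally, since $\Phi$ is Lipschitz and vanishes at $0$ and $2$, Euler's summation formula and the Riemann--Lebesgue lemma give
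\[
\sum_{m=1}^{2n-1}\Phi(m/n)-n\int_0^2\Phi\,d\mu=\int_0^2\Big(\{n\mu\}-\frac12\Big)\Phi'(\mu)\,d\mu=o(1).
\]
Combining these relations with \eqref{sum-of-modes} and Lemma \ref{Phi-lemma}, we obtain
\[
\ind(V_n)=2n^2\int_0^2\Phi\,d\mu+o(n)=\Gamma n^2+o(n). \tag*{$\square$}
\]

\section{Applications}\label{applications-section}

\subsection{The Conjectured Upper Bound}

Since $\Gamma<1$, Theorem \ref{index-theorem} has the following immediate consequence.

\begin{corollary}
There is an $n_0$ such that $\ind(V_n)<n(n-1)$ for all $n\ge n_0$. Moreover, $\ind(V_n)/(n(n-1))\to\Gamma$ as $n\to\infty$.
\end{corollary}

Thus \eqref{conjecture} can fail for at most finitely many degrees. The equality that holds in \eqref{conjecture} for $n=2$ and $n=3$ does not persist.

\begin{remark}
As an informal check, $\Phi(1)\approx0.415$, so $\lfloor n\Phi(1)+\frac12\rfloor=3$ when $n=8$. This agrees with the radial count reported in \cite{Rens} for $n=m=8$, although that case lies outside the scope of Theorem \ref{mode-theorem}(ii).
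\end{remark}

\subsection{Magnetic Vortices}

The magnetic Ginzburg--Landau energy with coupling constant $\lambda>0$ is
\[
\frac12\int_{\R^2}|(\nabla-iA)\psi|^2+(\operatorname{curl}A)^2+\frac\lambda4(1-|\psi|^2)^2\,dx .
\]
It has symmetric vortices $\psi=F(r)e^{in\theta}$, $A=n\,a(r)\nabla\theta$, in which $F$ and $a$ are smooth, increase from $0$ to $1$, and satisfy
\begin{equation}\label{magnetic}
F''+\frac{F'}r=\Big(\frac{n^2(1-a)^2}{r^2}+\frac\lambda2(F^2-1)\Big)F,\qquad\Big(\frac{a'}r\Big)'=-\frac{F^2(1-a)}r ;
\end{equation}
see \cite{GS}. For $\lambda>1$, the instability argument of Gustafson and Sigal \cite{GS} shows that the Morse index of such a vortex is at least $2(n-1)$. It is asked in \cite{Magnetic} whether this bound is sharp for $n\ge3$.

\begin{proposition}\label{magnetic-proposition}
Fix $n$. For all sufficiently large $\lambda$, every symmetric magnetic vortex of degree $n$ has Morse index at least $\ind(V_n)$.
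\end{proposition}

\begin{proof}
By \eqref{magnetic}, $a'/r$ is decreasing. Hence $1\ge a(1)\ge a'(1)/2$, and then $a'(r)/r\le2+\log(1/r)$ for $r\le1$. So $a(r)\to0$ as $r\to0$, uniformly in $\lambda$.

We rescale by $r=\rho\sqrt{2/\lambda}$. As $\lambda\to\infty$, the rescaled function $a$ tends to $0$ locally uniformly. Along a subsequence of any sequence $\lambda\to\infty$, the rescaled $F$ converges in $C^2_{\rm loc}(0,\infty)$ to a non-decreasing solution $F_\infty$ of the profile equation, with $0\le F_\infty\le1$.

Since $F>0$, the argument for \eqref{picone} shows that the operator $-\Delta+n^2(1-a)^2/\rho^2+F^2-1$ is non-negative on radial test functions supported in $(0,\infty)$. This property passes to the limit, and it would fail if $F_\infty\equiv0$. So $F_\infty$ is a positive, bounded, monotone solution. Its limits must then be $0$ at the origin and $1$ at infinity, and $F_\infty=f$ by uniqueness.

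Finally, consider perturbations $(\phi,0)$ with $\phi\in C_c^\infty(\R^2\setminus\{0\},\C)$. In the rescaled variables, the second variation in such a direction converges to $\mathcal B_n(\phi)$. A finite-dimensional subspace on which $\mathcal B_n$ is negative definite therefore remains negative for large $\lambda$.
\end{proof}

Since $\ind(V_3)=6$ by \cite{dPLMWY}, the bound $2(n-1)$ already fails to be sharp for $n=3$ and large $\lambda$. Theorem \ref{index-theorem} shows that it does not even have the right order of magnitude: as $\lambda\to\infty$, the lower limit of the index is at least $\Gamma n^2+o(n)$.

\appendix

\section{Appendix}

\subsection{Proof of Lemma \ref{profile-lemma}}\label{profile-appendix}

We use the following comparison principle. Let $F>0$ be $C^2$ on an open interval, and suppose that
\[
F_{tt}/F\ge n^2-r^2+r^2F^2,
\]
with $\limsup F/f\le1$ at both ends. Then $F\le f$. Indeed, at an interior maximum of $F/f$ we have $F_{tt}/F\le f_{tt}/f$, and \eqref{profile} then gives $F\le f$ at that point. The same statement holds with all inequalities reversed.

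For $t>0$ we set $g=1-e^{-2t}$, so that $P_0=r^2g$ and $n^2-r^2+r^2F^2=r^2(F^2-g)$. Note that $g^{-2}\lesssim1+t^{-2}$.

\medskip
{\it Upper bound for $t<0$.} Take $F=\sqrt3/(r|t|)$, which tends to infinity at both ends of $(-\infty,0)$. For $n\ge2$,
\[
\frac{F_{tt}}F=\frac1{t^2}+\Big(1-\frac1{|t|}\Big)^2\le\frac2{t^2}+1\le n^2-r^2+\frac3{t^2}.
\]
Hence $f\le F$, that is, $0\le P\le3/t^2$.

\medskip
{\it Upper bound for $t>0$.} Take $F^2=g+B/(r^2g^2)$, with $B>0$. Each of the two summands $h$ satisfies $|h_t|\lesssim h/g$ and $|h_{tt}|\lesssim h/g^2$. Thus $F_{tt}/F\le C_1/g^2$, with $C_1$ independent of $B$ and $n$. Since $r^2(F^2-g)=B/g^2$, the choice $B=C_1$ gives $f\le F$. That is, $P\le P_0+C_1/g^2$.

\medskip
{\it Lower bound for $t>0$.} Let $t_1=L_0n^{-2/3}$, where $L_0$ is a large absolute constant, and let $g_1=g(t_1)$. For large $n$ we have $t_1\le g_1\le2t_1$. On $(t_1/2,3t_1/2)$, take
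\[
F=\tfrac12\sqrt{g_1}\,\cos\big(\pi(t-t_1)/t_1\big).
\]
On this interval $g\ge g_1/2$, by concavity. If $L_0^3\ge4\pi^2$, then
\[
r^2(F^2-g)\le-n^2t_1/4\le-\pi^2/t_1^2=F_{tt}/F .
\]
It follows that $f(t_1)\ge\frac12\sqrt{g_1}$.

On $(t_1,\infty)$, take
\[
F=\sqrt g\,(1-\zeta),\qquad\zeta=\tfrac12(g_1/g)^3e^{-2(t-t_1)}\le\tfrac12 .
\]
Then $F(t_1)\le f(t_1)$ and $F/f\to1$ at infinity. Since $|\zeta_t|\lesssim\zeta/g$ and $|\zeta_{tt}|\lesssim\zeta/g^2$, we have $F_{tt}/F\ge-C_2/g^2$, with $C_2$ independent of $L_0$ and $n$. On the other hand,
\[
r^2(F^2-g)\le-r^2g\zeta=-\frac{n^2e^{2t_1}g_1^3}{2g^2}\le-\frac{L_0^3}{2g^2}.
\]
Taking also $L_0^3\ge2C_2$, we obtain $f\ge F$. Hence $P\ge P_0-2r^2g\zeta\ge P_0-C/g^2$ for $t\ge t_1$.

\medskip
{\it The layer.} For $|t|\le t_1$, monotonicity and the upper bound give $0\le P\le P(t_1)\lesssim n^{4/3}$, and also $0\le P_0\lesssim n^{4/3}$. Together, the four estimates prove the lemma. \hfill$\square$

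\subsection{Proof of Lemma \ref{Phi-lemma}}\label{Phi-appendix}

Write $\rho_+=1+2\mu^2/Z-Z/2$ and $\rho_-=\xi^2+(1-\mu)^2$. On the range of integration in \eqref{Phi} we have $Z\le2\mu$ and
\[
1-\rho_-=2\mu-Z,\qquad\rho_+-1=\frac{(2\mu-Z)(2\mu+Z)}{2Z}.
\]
Thus $\rho_-\le1\le\rho_+$, with equality only at the upper limit. Positivity of $\Phi$, analyticity for $\mu\ne1$, and continuity at $\mu=1$ follow directly. For $\mu\ge\frac32$ the integrand is $O(2-\mu)$ and the range has length $O(\sqrt{2-\mu})$, which gives $\Phi\lesssim(2-\mu)^{3/2}$.

As $\mu\to0$, the substitution $\xi=\mu x$ gives
\[
\frac{\Phi(\mu)}\mu=\frac1{2\pi}\int_0^{\sqrt{2/\mu-1}}\Big(\log\frac{x^2+3}{x^2+1}+O(\mu)\Big)dx\to\frac{\sqrt3-1}2 .
\]
For $\mu\ne1$ we have
\[
2\pi\Phi'(\mu)=\int_0^{\sqrt{\mu(2-\mu)}}\Big(\frac{4\mu\xi^2/Z^2-\mu}{\rho_+}+\frac{2(1-\mu)}{\rho_-}\Big)d\xi .
\]
Since $\int_0^\infty4\mu\xi^2Z^{-2}d\xi=\pi$ and $\int_0^\infty2|1-\mu|\rho_-^{-1}d\xi=\pi$, the derivative $\Phi'$ is bounded. So $\Phi$ is Lipschitz.

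It remains to compute the integral of $\Phi$. The ratio $Q/n^2$ depends only on $t$ and $\mu$. By \eqref{action}, $2\pi\int_0^2\Phi\,d\mu$ is the volume of the set
\[
\{(t,\xi,\mu):\ \mu>0,\ \xi\in\R,\ \xi^2+Q/n^2<0\}.
\]
For $t<0$ the cross section is the disk $\xi^2+(1-\mu)^2<e^{2t}$, and this part has volume $\pi/2$.

For $t>0$ the cross section is given by $Z^2+2(e^{2t}-1)Z<4\mu^2$. In polar coordinates $(\mu,\xi)=\sqrt Z(\cos\varphi,\sin\varphi)$, with $|\varphi|<\pi/2$, this condition becomes $Z<2(h-e^{2t})$, where $h=2+\cos2\varphi$. This part therefore has volume
\[
\int_{-\pi/2}^{\pi/2}\int_0^\infty(h-e^{2t})_+\,dt\,d\varphi=\frac12\int_{-\pi/2}^{\pi/2}(h\log h-h+1)\,d\varphi .
\]
The mean of $h$ is $2$, so $2\int_0^2\Phi\,d\mu$ is one half of the mean of $h\log h$. From the Fourier series
\[
\log h=\log\frac{2+\sqrt3}2+2\sum_{l\ge1}\frac{(-1)^{l+1}}l(2-\sqrt3)^l\cos2l\varphi ,
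\]
that mean is $2\log\frac{2+\sqrt3}2+2-\sqrt3=2\Gamma$. \hfill$\square$

\end{document}
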